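# Relative Seiberg–Witten and Ozsváth–Szabó invariants of embedded surfaces via thimbles and rim tori

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

**1.1. The subject.** Finashin [F] attached relative Seiberg–Witten (SW) and Ozsváth–Szabó (OS) invariants to a surface $\Sigma$ of genus $g>1$ in a 4-manifold $X$. They are values of the absolute invariants on a fiber sum of $X$ with an auxiliary Lefschetz fibration $W$. His main theorem asserts that they do not depend on $W$ and lists seven of their properties. We give a simpler proof of this theorem.

Three assertions carry the difficulty: independence of $W$, the product formula, and the adjunction inequality for membranes. In [F] the first two rest on a locality theorem for basic structures on a Lefschetz summand (property A3(3) there). That theorem is derived, in each theory separately, from adjunction relations for surfaces of negative square and from the module structure of Floer homology. The third assertion also requires real algebraic Lefschetz fibrations with a prescribed real locus.

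We replace both ingredients by one observation. If a torus of square zero meets a surface once, then adding it to the surface raises both sides of the adjunction inequality by $2$. The inequality therefore holds for such a surface whatever its square. Applied to a doubled Lefschetz thimble, this gives an identity containing both independence and the product formula. Applied to a membrane capped with thimbles, it gives the inequality for membranes.

**1.2. The absolute invariants.** Throughout, $X$ is a smooth closed connected oriented 4-manifold. The surface $\Sigma\subset X$ is closed, connected and oriented, has genus $g>1$ and $\Sigma^2\ge0$, and its homology class is not torsion.

We write $S_X:\mathrm{Spin}^c(X)\to R_X$ for either the SW invariant, with $R_X=\Lambda H^1(X)\otimes\mathbb Z[U]$, or the OS invariant, with this ring reduced modulo $2$. The value $S_X(\mathfrak s)$ is homogeneous of degree
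$$d(\mathfrak s)=\tfrac14\big(c_1(\mathfrak s)^2-2\chi(X)-3\,\mathrm{sign}(X)\big),$$
where $\deg U=2$. We call $\mathfrak s$ *basic* if this value is nonzero. The subgroup $H^1(X,\Sigma)\subset H^1(X)$ defines a subring $R_{X,\Sigma}\subset R_X$. The numerical invariants are the parts of degree zero, and everything below passes to them.

If $b_2^+=1$, we take SW in the chamber determined by $[\Sigma]$, as in [MW, §1]. We take OS with respect to the line spanned by $[\Sigma]$, after blowing up to square zero. For $\Sigma^2=0$ these choices correspond to cutting along the boundary of a tubular neighborhood of $\Sigma$.

**1.3. Definition of the relative invariant.** A *fibration* will mean a relatively minimal Lefschetz fibration over $S^2$ with a regular fiber identified with $\Sigma$. After a perturbation, each fiber has at most one critical point. A fibration $W$ is *auxiliary* if $b_1(W)=0$. A Lefschetz pencil is relatively minimal if its blow-up at the base points is.

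Relative $\mathrm{Spin}^c$ structures, their fiber sum $\#$, and the canonical structure $\mathfrak k_W$ are recalled in §2. For $\Sigma^2=0$, choose an auxiliary $W$ and normal framings of $\Sigma$, and put
$$S_{X,\Sigma}(\mathfrak r)=S_{X\#W}(\mathfrak r\#\mathfrak k_W),\qquad \mathfrak r\in\mathrm{Spin}^c(X,\Sigma).$$
For $\Sigma^2>0$, first blow up $\Sigma^2$ points of $\Sigma$ and replace $\mathfrak r$ by its blow-up.

For SW the definition includes a sign convention, which we keep from [F, 1.3]. Fibrations carry their symplectic homology orientations, and fiber sums are oriented by the rule of [MST], normalized to remove the sign from the product formula. This convention respects regrouping and reordering of summands and preserves symplectic orientations. It affects only the overall sign of SW.

**1.4. The properties of $S_{X,\Sigma}$.**

**1.4.1. Theorem** (Finashin). *The function $S_{X,\Sigma}:\mathrm{Spin}^c(X,\Sigma)\to R_{X,\Sigma}$ depends neither on $W$ nor on the framings, and the following hold.*

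1. *It is nonzero on only finitely many structures.*
2. *If $\Sigma^2>0$, then $S_{\hat X,\Sigma}(\hat{\mathfrak r})=S_{X,\Sigma}(\mathfrak r)$ for the blow-up $\hat X$ at a point of $\Sigma$.*
3. *$S_{X,\Sigma}(\mathfrak r)=\pm S_{X,-\Sigma}(\bar{\mathfrak r})$.*
4. *Let $\Sigma$ be a fiber of a relatively minimal Lefschetz pencil on $X$, and give $X$ the symplectic homology orientation. Then $S_{X,\Sigma}$ equals $1$ at the canonical structure $\mathfrak k_X$ and $0$ elsewhere.*
5. *If $c_1(\mathfrak s)[\Sigma]=\chi(\Sigma)+\Sigma^2$, then*
$$S_X(\mathfrak s)=\sum_{\mathrm{abs}(\mathfrak r)=\mathfrak s}S_{X,\Sigma}(\mathfrak r).$$
6. *For a fiber sum $X=X_+\#X_-$ and every $\mathfrak r\in\mathrm{Spin}^c(X,\Sigma)$,*
$$S_{X,\Sigma}(\mathfrak r)=\sum_{\mathfrak r_+\vee\mathfrak r_-=\mathfrak r}S_{X_+,\Sigma}(\mathfrak r_+)\,S_{X_-,\Sigma}(\mathfrak r_-).$$
*If $(\mathfrak r_+,\mathfrak r_-)$ is one pair in this sum, the pairs are exactly $(\mathfrak r_++n\sigma,\mathfrak r_--n\sigma)$, $n\in\mathbb Z$, where $\sigma$ is dual to a parallel copy of $\Sigma$.*
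7. *If $S_{X,\Sigma}(\mathfrak r)\ne0$ and $F$ is a membrane with $\Sigma\smallsetminus\partial F$ connected, then, whatever the sign of $F^2$,*
$$-\chi(F)\ge F^2+|\mathfrak r[F]|.$$

**1.5. Relation to earlier work.** Comparing two fibrations inside a common sum, and closing up a membrane in $X\#W$, are ideas of [F]. Our deduction of (1)–(5) also follows that paper.

Smoothing a vanishing sphere with a rim torus to constrain basic classes is a known device, familiar from elliptic surfaces [GS] and from work of Fintushel and Stern. The closest precedent is Hamilton [H, §4], who uses it to reduce the Morgan–Szabó–Taubes sum to one term for iterated sums of an algebraic fibration. Here we create the spheres by doubling $W$, which makes the device available for arbitrary $X_\pm$, and we apply it to membranes as well. The argument of 4.3 is a higher genus relative of the extension of boundary diffeomorphisms over the complement of a fiber in $E(1)$ [GS, Theorem 8.3.11].

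Other relative invariants of surfaces have been defined through Floer homology [FS], [JM] and through moduli spaces on cylindrical ends [FTS]. We do not use them.

**1.6. The structure of the paper.** In §2 we fix notation and record some elementary topology. In §3 we list the standard properties of the absolute invariants that we need. The proof is in §4.

## §2. Relative $\mathrm{Spin}^c$ structures

**2.1. Relative structures and blow-ups.** Let $N$ be a tubular neighborhood of $\Sigma$, and put $M=\partial N$ and $X^\circ=X\smallsetminus\mathrm{Int}\,N$. The splitting $T\Sigma\oplus\nu$ makes $N$ almost complex, and so gives it a reference $\mathrm{Spin}^c$ structure. A *relative structure* is a $\mathrm{Spin}^c$ structure on $X$ together with an identification with the reference structure over $\Sigma$, or equivalently over $N$.

The set $\mathrm{Spin}^c(X,\Sigma)$ of isomorphism classes, if nonempty, is affine over $H^2(X,\Sigma)=H^2(X^\circ,M)$. The image of the forgetful map $\mathrm{abs}$ consists of the $\mathfrak s$ with $c_1(\mathfrak s)[\Sigma]=\chi(\Sigma)+\Sigma^2$. Its fibers are the orbits of $\delta H^1(\Sigma)$, where $\delta$ is the coboundary. Conjugation takes $\mathfrak r$ to $\bar{\mathfrak r}\in\mathrm{Spin}^c(X,-\Sigma)$.

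Blow up a point of $\Sigma$, with exceptional sphere $E$, and denote the proper transform again by $\Sigma$. The structure $\hat{\mathfrak r}$ equals $\mathfrak r$ on $X^\circ$ and is given by the almost complex structure on the blow-up of $N$. The map $\mathfrak r\mapsto\hat{\mathfrak r}$ is affine over
$$H^2(X,\Sigma)=H^2(\hat X,\Sigma\cup E)\to H^2(\hat X,\Sigma).$$
This homomorphism commutes with $\delta$ and is injective, since $H^1(E,\mathrm{pt})=0$. Hence $\mathfrak r\mapsto\hat{\mathfrak r}$ is injective and maps each fiber of $\mathrm{abs}$ onto a fiber of $\mathrm{abs}$.

**2.2. Fiber sums.** Let $\Sigma\subset X_\pm$ have square zero and be framed. The sum $X=X_+\#X_-=X_+^\circ\cup X_-^\circ$ is glued along the *neck* $M=\Sigma\times S^1$ by $(x,z)\mapsto(x,1/z)$. It contains the framed surface $\Sigma\times\mathrm{pt}$. This surface is not torsion, since suitable multiples of cycles crossing $\Sigma$ in the two summands can be joined.

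The gluing preserves the reference structures. Thus $\mathfrak r_\pm\in\mathrm{Spin}^c(X_\pm,\Sigma)$ determine $\mathfrak r_+\vee\mathfrak r_-\in\mathrm{Spin}^c(X,\Sigma)$, and we put $\mathfrak r_+\#\mathfrak r_-=\mathrm{abs}(\mathfrak r_+\vee\mathfrak r_-)$. An iterated sum is obtained by attaching the pieces $X_i^\circ$ to $\Sigma\times P$, where $P$ is a sphere with holes. Moving the holes shows that these operations are associative and commutative.

A *rim torus* is a torus $\beta\times S^1\subset M$, where $\beta\subset\Sigma$ is a simple closed curve. It has square zero. The duals of rim tori generate a subgroup $\Delta\subset H^2(X)$, which is the image of $\delta H^1(\Sigma)\subset H^2(X_+^\circ,M)$. We write $\sigma$ for the class, relative or absolute, dual to a parallel copy of $\Sigma$.

The triple $(X,M,\Sigma)$ gives an exact sequence
$$\mathbb Z=H^1(M,\Sigma)\to H^2(X_+,\Sigma)\oplus H^2(X_-,\Sigma)\to H^2(X,\Sigma)\to H^2(M,\Sigma),$$
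in which a generator of $\mathbb Z$ maps to $(\sigma,-\sigma)$. We note three facts.

(a) The first map is injective, so $H^1(X,\Sigma)=H^1(X_+,\Sigma)\oplus H^1(X_-,\Sigma)$. This defines the products in (6).

(b) The fibers of $\vee$ are the orbits of $(\sigma,-\sigma)$.

(c) If $c_1(\mathfrak r)$ vanishes on all rim tori, then $\mathfrak r$ has the form $\mathfrak r_+\vee\mathfrak r_-$. Indeed, $\mathfrak r|_M$ differs from the reference structure by a class $e\in H^2(M,\Sigma)=\mathrm{Hom}(H_1(\Sigma),\mathbb Z)$ with $2e(\beta)=c_1(\mathfrak r)[\beta\times S^1]$. When $e=0$, the identification over $\Sigma$ extends over $M$, and we can cut along $M$.

**2.3. Membranes.** A *membrane* is a compact connected oriented surface $F\subset X$ with $F\cap\Sigma=\partial F\neq\emptyset$, nowhere tangent to $\Sigma$. The number $F^2$ is its normal Euler number relative to the normal direction of $\partial F$ in $\Sigma$. The tangent to $\partial F$ and the inward normal of $\partial F$ in $F$ form a complex frame of $T\Sigma\oplus\nu$. The number $\mathfrak r[F]$ is the Chern number of $\det\mathfrak r$ on $F$ relative to this frame.

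We may assume that $F\cap N$ consists of radii of normal discs. Let $F_\pm\subset X_\pm$ be membranes, or disjoint unions of membranes, which meet the neck in the same curve with opposite orientations. The boundary trivializations extend along the radii and match there. So the pieces $F_\pm\cap X_\pm^\circ$ form a closed oriented surface $G$ with
$$\chi(G)=\chi(F_+)+\chi(F_-),\quad G^2=F_+^2+F_-^2,\quad c_1(\mathfrak r_+\#\mathfrak r_-)[G]=\mathfrak r_+[F_+]+\mathfrak r_-[F_-].\tag{2.3.1}$$

**2.4. Fibrations and thimbles.** A fibration $W$ has an almost complex structure which is standard in the Lefschetz charts and makes the projection holomorphic. It defines $\mathfrak k_W\in\mathrm{Spin}^c(W,\Sigma)$. These almost complex structures can be glued, so $\mathfrak k_V\vee\mathfrak k_W=\mathfrak k_{V\#W}$. The canonical structure of a pencil is defined in the same way, and its blow-up is that of the associated fibration.

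A vanishing cycle $\gamma\subset\Sigma$ bounds a *thimble* $D$, a disc lying over an arc that ends at a critical value. For either orientation of $D$,
$$\chi(D)=1,\qquad D^2=-1,\qquad \mathfrak k_W[D]=0.\tag{2.4.1}$$
To see this, note that $D$ is totally real. Near the critical point it is $\mathbb R^2\subset\mathbb C^2$, and elsewhere its tangent plane meets the vertical complex line in a real line. Hence $TW|_D=TD\otimes\mathbb C$. The normal bundle of $D$ is therefore $TD$ with the opposite orientation, and $\Lambda^2TD$ trivializes the determinant, both compatibly with the boundary data of 2.3.

Now let $W$ be auxiliary. Since $[\Sigma]$ is not torsion, its meridian is torsion in $H_1(W^\circ)$, and so $H^1(W^\circ)=H^1(W)=0$. But $W^\circ$ is $\Sigma\times D^2$ with 2-handles attached along vanishing cycles. Therefore *the vanishing cycles span $H_1(\Sigma;\mathbb Q)$*. Moreover, the exact sequence of the pair $(X\#W,W^\circ)$ shows that $R_{X\#W}=R_{X,\Sigma}$ and that *the map $\mathfrak r\mapsto\mathfrak r\#\mathfrak k_W$ is injective*.

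## §3. The required properties of the absolute invariants

**3.1. The axioms.** Besides invariance under diffeomorphisms, we use the following facts. In A1–A5 we assume $b_2^+(X)>1$.

**A1.** *Finiteness.* There are finitely many basic structures.

**A2.** *Conjugation.* $S_X(\bar{\mathfrak s})=\pm S_X(\mathfrak s)$. Here, and accordingly in (3), the sign is fixed on each summand $\Lambda^iH^1\cdot U^j$ of the coefficient ring.

**A3.** *Normalization.* If $X$ is a fibration, its canonical structure has invariant $1$ and is the only basic structure with $c_1[\Sigma]=\chi(\Sigma)$.

**A4.** *The Morgan–Szabó–Taubes formula.* Let $X=X_+\#X_-$, where $b_2^+(X_\pm)=1$ is allowed, and let $\mathfrak s_\pm=\mathrm{abs}(\mathfrak r_\pm)$. Then $S_{X_\pm}(\mathfrak s_\pm)\in R_{X_\pm,\Sigma}$, and
$$\sum_{h\in\Delta}S_X(\mathfrak r_+\#\mathfrak r_-+h)=\sum_{n\in\mathbb Z}S_{X_+}(\mathfrak s_++n\sigma)\,S_{X_-}(\mathfrak s_--n\sigma).$$

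**A5.** *Adjunction.* If $\mathfrak s$ is basic and $G$ is a closed connected oriented surface of positive genus with $G^2\ge0$, then $-\chi(G)\ge G^2+|c_1(\mathfrak s)[G]|$.

**A6.** *Blow-up.* $S_{\hat X}(\hat{\mathfrak s})=S_X(\mathfrak s)$ if $\hat{\mathfrak s}$ agrees with $\mathfrak s$ off $E$ and $c_1(\hat{\mathfrak s})[E]=1$. This is needed only for (5) with $\Sigma^2>0$.

For A1, A2, A5 and A6, see [W], [KM], [OS1], [OS2] in the SW case and [OS3] in the OS case. Properties A3 and A4 are also known. Published versions differ in their treatment of torsion and of positive degrees, so we recall how to obtain the forms above.

**3.2. Property A3.** Compare [OS4, Theorem 5.1], [S, Theorem 3.5] and [F, 3.3]. Let $\mathfrak k$ be the canonical structure of a symplectic form $\omega$. By [T1], [T2] and [OS4, Theorem 1.1], $S_X(\mathfrak k)=1$, and $e\cdot[\omega]>0$ whenever $\mathfrak k+e$ is basic and $e\ne0$.

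Suppose that $X$ is a fibration and that such an $e$ has $e[\Sigma]=0$. By relative minimality, $K=-c_1(\mathfrak k)$ is positive on all components of fibers. Let $\xi$ be any real class vanishing on these components. Gompf's construction [GS, proof of Theorem 10.2.18] gives a compatible symplectic form in the class $K+\xi+t\sigma$ for large $t$.

Thus $e\cdot(K+\xi)>0$ for all such $\xi$, which forces $e\cdot K>0$ and $e\cdot\xi=0$. So $e$ is dual to a real combination of fiber components, and $e^2\le0$. Then $d(\mathfrak k+e)=e^2-K\cdot e<0$, a contradiction.

**3.3. Property A4.** The original formula is [MST, Theorem 3.1]; for OS compare [JM, Theorem 1.1]. In both theories, the Floer group of $M$ in the reference structure is $\mathbb Z$. It is generated by the invariant of $\Sigma\times D^2$, and $H_1(M)$ acts on it by zero ([MW, §3], [OS4, §5]).

The gluing theorem ([CW, Theorem 1.2], [OS4, §§2.3–2.4]) expresses the sum of $S_X$ over all structures with given restrictions to $X_\pm^\circ$ as the pairing of the invariants of the two pieces. Here it reads
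$$\sum_{h\in\Delta,\ n\in\mathbb Z}S_X(\mathfrak r_+\#\mathfrak r_-+h+n\sigma)=\phi_+\phi_-,\qquad\phi_\pm\in R_{X_\pm,\Sigma}.$$
The same theorem for $X_\pm^\circ\cup(\Sigma\times D^2)$ gives $\phi_\pm=\sum_nS_{X_\pm}(\mathfrak s_\pm+n\sigma)$. Adding $h$ preserves $d$, while adding $\sigma$ changes it by $\chi(\Sigma)\ne0$. So A4 is the part of degree $d(\mathfrak r_+\#\mathfrak r_-)=d(\mathfrak s_+)+d(\mathfrak s_-)$.

## §4. Proof of Theorem 1.4.1

**4.1. Surfaces with a dual torus.**

**4.1.1. Lemma.** *Let $G$ be a closed connected oriented surface in a fiber sum $Z$. Suppose that $G\cdot\Sigma=0$ and that $G$ meets a rim torus $T$ transversely in one point. Then $b_2^+(Z)>1$, and every basic structure $\mathfrak s$ satisfies*
$$-\chi(G)\ge G^2+|c_1(\mathfrak s)[G]|.$$

*Proof.* Orient $T$ so that $G\cdot T=1$, and smooth the union of $G$ with $n$ parallel copies of $T$. The resulting connected surface $G_n$ has
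$$-\chi(G_n)=-\chi(G)+2n,\qquad G_n^2=G^2+2n.$$
For large $n$ its genus and square are positive. Its orthogonal complement contains the nonzero isotropic class $[\Sigma]\in H_2(Z;\mathbb R)$, so $b_2^+(Z)>1$. Now A5 for $T$ gives $c_1(\mathfrak s)[T]=0$, and A5 for $G_n$ is the required inequality with $2n$ added to both sides. ∎

**4.2. Independence of $W$.** Let $\Sigma^2=0$. For the moment we fix the framing of $\Sigma$ in $X$, and we frame the fibers of fibrations by the projection. Write
$$S^W_X(\mathfrak r)=S_{X\#W}(\mathfrak r\#\mathfrak k_W),\qquad 2W=W\#W.$$

**4.2.1. Proposition.** *Let $W$ be auxiliary. Then $2W$, and every fiber sum having it as a summand, has $b_2^+>1$. For all $X_\pm$ and $\mathfrak r_\pm$ as in 2.2,*
$$S^{2W}_{X_+\#X_-}(\mathfrak r_+\vee\mathfrak r_-)=\sum_{n\in\mathbb Z}S^W_{X_+}(\mathfrak r_++n\sigma)\,S^W_{X_-}(\mathfrak r_--n\sigma).\tag{$*$}$$

*Proof.* Consider $Z=(X_+\#W)\#(W\#X_-)$, its middle neck $M$, and the structure $\mathfrak s=(\mathfrak r_+\vee\mathfrak k_W)\#(\mathfrak k_W\vee\mathfrak r_-)$.

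Let $\gamma$ be a nonseparating vanishing cycle of $W$. Choose its thimble away from the fiber along which $X_\pm$ is attached. The two copies of the thimble form a sphere $G$ with $G\cap M=\gamma\times\mathrm{pt}$. By (2.3.1) and (2.4.1), $G^2=-2$ and $c_1(\mathfrak s)[G]=0$.

A curve crossing $\gamma$ once gives a rim torus crossing $G$ once. Lemma 4.1.1 now gives $b_2^+>1$, here and in any sum containing $2W$. It also gives $-2\ge-2+|c_1(\mathfrak s')[G]|$ for every basic $\mathfrak s'$, that is, $c_1(\mathfrak s')[G]=0$.

A nonzero $h\in\Delta$ is dual to $a\times[S^1]$ for some nonzero $a\in H_1(\Sigma)$. By 2.4 we can choose $\gamma$ with $a\cdot\gamma\ne0$. Then $c_1(\mathfrak s+h)[G]=\pm2\,a\cdot\gamma\neq0$, so $\mathfrak s+h$ is not basic. Thus only $h=0$ contributes to A4 for the neck $M$, and A4 becomes $(*)$. ∎

Let $W'$ be another auxiliary fibration. Apply $(*)$ with $X_+=X$, $X_-=2W'$ and $\mathfrak r_-=\mathfrak k_{2W'}$. By A3 for the fibration $2W'\#W$, the second factor on the right is $1$ for $n=0$ and $0$ otherwise. Hence
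$$S^W_X=S_X^{\,2W\#2W'}.$$
The right side is symmetric in $W$ and $W'$, so $S^W_X=S^{W'}_X$. This includes changing the identification of the fiber with $\Sigma$.

**4.3. Independence of the framings.** Framings up to homotopy form an affine space over $H^1(\Sigma)$, and a change of framing has the same effect on the gluing whether it is made in $X$ or in $W$. By 4.2 it therefore suffices to find one auxiliary fibration whose fiber can be reframed arbitrarily without changing the invariant.

Take a Lefschetz pencil of curves of bidegree $(2,g+1)$ on $\mathbb{CP}^1\times\mathbb{CP}^1$. These curves have genus $g$. Every member is irreducible, since it has at most one node, while the two parts of a reducible member would have intersection number at least $2$. Blowing up the base points thus gives an auxiliary fibration $W_0$.

Let $Y$ be obtained by blowing up all base points except one, $p$, and let $\nu$ be the normal bundle of $\Sigma$ in $Y$. Given a smooth loop $\gamma$ in $\Sigma$ based at $p$, let $W_t$ be the blow-up of $Y$ at $\gamma(t)$, $0\le t\le1$. Its complex structure defines $\mathfrak k_t\in\mathrm{Spin}^c(W_t,\Sigma)$. Extend the framing $\varphi_0$ of $\Sigma\subset W_0$ to a family of framings $\varphi_t$.

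The manifolds $X\#(W_t,\varphi_t)$, with their necks, homology orientations and structures $\mathfrak r\#\mathfrak k_t$, form a smooth family over $[0,1]$. So their invariants are equal. Since $(W_1,\mathfrak k_1)=(W_0,\mathfrak k_0)$, the framings $\varphi_0$ and $\varphi_1$ of $\Sigma\subset W_0$ give the same invariant.

It remains to compare these framings. The normal bundles $\nu\otimes\mathcal O(-\gamma(t))$ form a line bundle on $S^1\times\Sigma$. Its degree on a torus $S^1\times\beta$ is, up to sign, the intersection number of this torus with the graph of $\gamma$, namely $\gamma\cdot\beta$. The same degree is the winding number of the clutching function $\varphi_1/\varphi_0$ along $\beta$. So the class of $\varphi_1/\varphi_0$ is Poincaré dual to $\pm[\gamma]$, and every class in $H^1(\Sigma)$ occurs. ∎

**4.4. Properties (1)–(5).** Suppose first that $\Sigma^2>0$. Any two choices of blow-up points are joined by a path, so by 4.3 they give the same invariant. Both sides of **(2)** are then computed on the same manifold, which proves it.

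The other properties reduce to the case $\Sigma^2=0$. Indeed, $\mathfrak r\mapsto\hat{\mathfrak r}$ is injective and respects conjugation, canonical structures and the fibers of $\mathrm{abs}$. For (5) we also use A6, and for (7) we blow up away from $F$. So let $\Sigma^2=0$ from now on. In this subsection and the next we take $W$ to be a double, so that $W$ and $X\#W$ have $b_2^+>1$.

**(1)** This follows from A1 and the injectivity of $\mathfrak r\mapsto\mathfrak r\#\mathfrak k_W$.

**(3)** Reversing the orientations of the base and the fibers of $W$ gives an auxiliary fibration $\overline W$ with fiber $-\Sigma$ and canonical structure $\bar{\mathfrak k}_W$. The sum of $(X,-\Sigma)$ with $\overline W$ is the same oriented manifold $X\#W$, and $\bar{\mathfrak r}\#\bar{\mathfrak k}_W$ is conjugate to $\mathfrak r\#\mathfrak k_W$. Apply A2.

**(4)** Here $X\#W$ is a fibration with canonical structure $\mathfrak k_X\#\mathfrak k_W$. Apply A3 and the injectivity of $\mathfrak r\mapsto\mathfrak r\#\mathfrak k_W$.

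**(5)** The same injection maps $\mathrm{abs}^{-1}(\mathfrak s)$ onto an orbit of $\Delta$. So the left side of A4 for $X\#W$ is $\sum_{\mathrm{abs}(\mathfrak r)=\mathfrak s}S_{X,\Sigma}(\mathfrak r)$. By A3 for $W$, the right side is $S_X(\mathfrak s)$. ∎

**4.5. The product formula (6).** If $\mathfrak r=\mathfrak r_+\vee\mathfrak r_-$, the formula is $(*)$, by independence of $W$ and 2.2(b).

Otherwise the sum in (6) is empty, and by 2.2(c) there is a rim torus $T$ with $c_1(\mathfrak r)[T]\ne0$. Push $T$ off the neck into $X_+^\circ$. It becomes a torus of square zero in $X\#W$, so A5 gives $S_{X,\Sigma}(\mathfrak r)=0$. ∎

**4.6. The adjunction inequality (7).** Let $L_1,\dots,L_m$ be the components of $L=\partial F$. Since $\Sigma\smallsetminus L$ is connected, there are simple closed curves $\beta_i$ crossing $L$ exactly once, at a point of $L_i$. In particular each $L_i$ is nonseparating, and $H^1(\Sigma)\to H^1(L)$ is onto.

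Any two nonseparating curves are related by an orientation-preserving diffeomorphism of $\Sigma$. We can therefore take $W$ to be a sum of $m$ copies of $W_0$, with the fiber of the $i$-th copy identified with $\Sigma$ so that $L_i$ is a vanishing cycle. The corresponding thimbles can be chosen disjoint, meeting $\partial W^\circ$ in curves $L_i\times\{\theta_i\}$.

Every map $L\to S^1$ extends to $\Sigma$, so we can frame $\Sigma\subset X$ in such a way that $F$ meets the neck in these same curves. By 4.2 and 4.3, the structure $\mathfrak r\#\mathfrak k_W$ is basic for this choice of $W$ and of the framing.

Cap $F$ with the suitably oriented thimbles. By (2.3.1) and (2.4.1), the resulting closed connected surface $G\subset X\#W$ has
$$\chi(G)=\chi(F)+m,\qquad G^2=F^2-m,\qquad c_1(\mathfrak r\#\mathfrak k_W)[G]=\mathfrak r[F].$$
It misses $\Sigma\times\{\theta\}$ for $\theta\ne\theta_1,\dots,\theta_m$, and it meets the rim torus $\beta_1\times S^1$ transversely in one point. Lemma 4.1.1 gives
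$$-\chi(F)-m\ge F^2-m+|\mathfrak r[F]|,$$
which is (7). ∎
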